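\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\textup{Re}}
\newcommand{\li}{\textup{li}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\baselineskip=17pt

\title[A barrier on the critical line]{A barrier on the critical line for the Mertens product race}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis and the linear independence of the zeros of $\zeta(s)$, the set where Mertens' product exceeds its main term has a logarithmic density, and so does the set where $\pi(x)<\li(x)$. We show that the usual information on the location and spacing of zeros cannot replace linear independence. We construct Beurling primes whose zeta function satisfies the Riemann hypothesis, the Riemann--von Mangoldt formula and the GUE spacing law, and has almost all zeros simple, but for which neither density exists. For the ordinary primes we prove, under the Riemann hypothesis, that both densities exist if a positive proportion of the zeros have few additive relations of length at most four.
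\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma_0$ denote Euler's constant, and let $\cM$ be the set of $x\geq 2$ for which
$$\prod_{p\leq x}\left(1-\frac1p\right)^{-1}>e^{\gamma_0}\log x.$$
The two sides are asymptotic by Mertens' theorem. Rosser and Schoenfeld \cite{RoSc} found that $\cM$ contains $[2,10^8]$, while Diamond and Pintz \cite{DP} proved that its complement is unbounded. Write $\overline\delta(S)$ and $\underline\delta(S)$ for the upper and lower limits of $(\log x)^{-1}\int_{S\cap[2,x]}dt/t$, and $\delta(S)$ for their common value when they agree. Lamzouri \cite{La} showed that the Riemann hypothesis RH implies $0<\underline\delta(\cM)\leq\overline\delta(\cM)<1$. Assuming also the hypothesis LI, that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb Q$, he obtained $\delta(\cM)=0.99999973\ldots$. Under the same assumptions Rubinstein and Sarnak \cite{RuSa} had found this value for the set $\cL$ where $\pi(x)<\li(x)$.

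In these results LI is used not only to compute the density, but to show that it exists. The Riemann hypothesis gives a limiting distribution for the normalized error term, but this distribution might have an atom at $0$. Devin \cite{De}, Martin and Ng \cite{MN} and Bailleul \cite{Bai} obtained densities under weaker forms of LI. For instance, it is enough that one ordinate lies outside the rational span of the others. Hayani \cite{Ha} dispensed with LI for races in which primes are weighted by $p^{-1/2}$.

In the other direction, Ford and Konyagin \cite{FK}, and Ford, Konyagin and Lamzouri \cite{FKL}, constructed \emph{barriers}: hypothetical configurations of zeros that would make a prime race misbehave. Their zeros lie off the critical line. A formally verified proof of RH for Dirichlet $L$-functions was recently released by Alp\"oge and Claude (see Banks \cite{Ban}). We do not use it, but it rules out such configurations and leaves LI as the remaining hypothesis of the theory.

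One would like to know whether the existence of the densities follows from RH, perhaps together with the conjectured local statistics of the zeros. Our main result shows that this information is insufficient. Recall that a \emph{Beurling prime system} is a non-decreasing unbounded sequence $\cP$ of real numbers greater than $1$, with zeta function $\zeta_\cP(s)=\prod_{p\in\cP}(1-p^{-s})^{-1}$. Define $\pi_\cP$, $\cM_\cP$ and $\cL_\cP$ as for the ordinary primes. We say that $\gamma_1\leq\gamma_2\leq\cdots$ has \emph{GUE spacings} if, for every $k$, the vectors
$$\frac{\log\gamma_n}{2\pi}\big(\gamma_{n+1}-\gamma_n,\dots,\gamma_{n+k}-\gamma_{n+k-1}\big)$$
have the same limiting distribution as $k$ consecutive gaps of the sine process.

\begin{thm}\label{Barrier}
There is an absolute constant $c>0$ such that, for every $T_0\geq2$, some Beurling prime system $\cP$ has the following properties.
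\begin{enumerate}[(i)]
\item The primes of $\cP$ up to $T_0$ are the ordinary primes. The function $\zeta_\cP(s)$ is meromorphic for $\re(s)>0$, and its only pole there is a simple pole at $1$ with residue $1$.
\item All its zeros with $\re(s)>0$ lie on the line $\re(s)=1/2$. Up to height $T_0$ they have the same ordinates as the non-trivial zeros of $\zeta(s)$.
\item The number of zeros with ordinate in $(0,T]$, counted with multiplicity, is
$$\frac{T}{2\pi}\log\frac{T}{2\pi e}+O\big(\sqrt{\log T}\big).$$
\item All but $O(T\sqrt{\log T})$ of these zeros are simple, and the ordinates have GUE spacings.
\item We have $\overline\delta(\cM_\cP)-\underline\delta(\cM_\cP)\geq c$ and $\overline\delta(\cL_\cP)-\underline\delta(\cL_\cP)\geq c$.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem is unconditional, but it does not decide whether RH alone implies that $\delta(\cM)$ exists for the ordinary primes, and we have not been able to decide this. We obtain no functional equation for $\zeta_\cP(s)$. What the theorem shows is that a proof must use more than properties (i)--(iv).
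\end{rem}

A sum over $T\log T$ zeros with GUE spacings is expected to be about as rough as Brownian motion. We have to make it exactly constant on a set of positive measure, using only non-negative integer multiplicities that are small enough to respect (iii). We correct each error by terms of higher frequency, at the cost of a small exceptional set, as in Menshov's correction theorem (see \cite{Bary}). The corrections are then made integral by a quantitative form of Fekete's approximation by polynomials with integer coefficients (see \cite{Fe}). The passage from prescribed zeros to Beurling primes follows the general approach of Diamond, Montgomery and Vorhauer \cite{DMV}.

The zeros we construct have a great deal of additive structure at distances much larger than the mean spacing. Our second result shows that some structure of this kind is needed for the densities of $\cM$ and $\cL$ to fail to exist.

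\begin{thm}\label{Four}
Assume RH. Suppose that for some sequence of $T\to\infty$ there are sets $Z_T$ of distinct ordinates of zeros of $\zeta(s)$ in $(0,T]$, with $|Z_T|\gg T\log T$, such that
\begin{enumerate}[(a)]
\item the equation $t_1+t_2=t_3+t_4$ has $O(|Z_T|^2)$ solutions in $Z_T$;
\item for each fixed $\tau\neq0$, only $o(|Z_T|)$ elements $\gamma\in Z_T$ are such that $\gamma+\tau$ is an ordinate.
\end{enumerate}
Then $\delta(\cM)$ and $\delta(\cL)$ exist and are equal.
\end{thm}

\begin{rem}
These hypotheses allow every ordinate to lie in the rational span of the others, and they are unaffected by changing finitely many zeros. The short proof is modelled on Zygmund's argument that a lacunary series cannot vanish on a set of positive measure \cite[Chapter V]{Zy}.
\end{rem}

\section{An explicit formula for primes with prescribed zeros}

Let $\Gamma$ be a multiset in $[2,\infty)$ with $O(\log t)$ elements in each interval $[t,t+1]$. Put
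$$w(t)=\frac{2}{\frac14+t^2},\qquad G_\Gamma(y)=2+\sum_{\gamma\in\Gamma}w(\gamma)\cos\gamma y.$$
We shall use the standard inequality
\begin{equation}\label{Mean}
\int_u^{u+1}\Big|\sum_\lambda c_\lambda e^{i\lambda y}\Big|^2dy\ll\sum_{n\in\Z}\Big(\sum_{n\leq\lambda<n+1}|c_\lambda|\Big)^2.
\end{equation}
It holds uniformly in $u$, as one sees by majorizing the indicator of $[u,u+1]$ by a function with compactly supported Fourier transform. In particular, the differentiated series for $G_\Gamma$ converges locally in $L^2$, so $G_\Gamma$ is locally absolutely continuous. For a prime system $\cP$ we set
\begin{align*}
E_M(x)&=\sqrt x\log x\Big(\log\prod_{p\in\cP,\ p\leq x}\Big(1-\frac1p\Big)^{-1}-\log\log x-\gamma_0\Big),\\
E_L(x)&=\frac{\log x}{\sqrt x}\big(\li(x)-\pi_\cP(x)\big).
\end{align*}
Thus $\cM_\cP$ and $\cL_\cP$ are the sets where $E_M$ and $E_L$ are positive.

\begin{pro}\label{Explicit}
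Let $\Gamma$ be as above and $T_0\geq2$. There is a Beurling prime system $\cP$, satisfying part (i) of Theorem \ref{Barrier}, such that the zeros of $\zeta_\cP(s)$ in $\re(s)>0$ are exactly the points $1/2\pm i\gamma$ with $\gamma\in\Gamma$. Moreover, with $G=G_\Gamma$, for $n\geq1$ we have
\begin{equation}\label{Approx}
\int_n^{n+1}\Big(\big|E_M(e^y)-\tfrac12G(y)-G'(y)\big|^2+\big|E_L(e^y)-\tfrac12G(y)+G'(y)\big|^2\Big)dy\ll\frac1{n^2}.
\end{equation}
\end{pro}

Both races are therefore tied, to first order, almost everywhere on the set where $G_\Gamma$ vanishes.

\begin{proof}
Let $\omega$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $\rho$ running over the points $1/2\pm i\gamma$, put
$$D(x)=1-\sum_\rho\omega(x/\gamma^4)x^{\rho-1}=1+O(x^{-1/4}\log x).$$
Let $\Pi_0(x)=\int_2^xD(u)\,du/\log u$ for $x\geq2$, and $\Pi_0(x)=0$ for $x<2$. The continuous function $\pi_0(x)=\sum_k\mu(k)\Pi_0(x^{1/k})/k$ has derivative $\sim1/\log x$, so it is eventually increasing. Take for $\cP$ the ordinary primes up to $T_0$, together with all sufficiently large $x$ at which $\pi_0(x)$ is an integer. Then $\pi_\cP=\pi_0+O(1)$, and hence
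\begin{equation}\label{Pi}
\Pi(x):=\sum_{k\geq1}\frac{\pi_\cP(x^{1/k})}k=\Pi_0(x)+O(\log x).
\end{equation}
It follows that $-\zeta_\cP'/\zeta_\cP(s)$ differs by a function holomorphic in $\re(s)>0$ from
$$\int_2^\infty D(x)x^{-s}dx=\frac{2^{1-s}}{s-1}-\sum_\rho\frac{\gamma^{4(\rho-s)}}{s-\rho}\int_1^2\omega'(u)u^{\rho-s}du.$$
For $s$ in a compact set the last integral decays faster than any power of $\gamma$. This gives the continuation of $\zeta_\cP(s)$, with the stated zeros and pole. By deleting and then adding finitely many primes greater than $T_0$ we can make the residue equal to $1$. This affects neither the zeros nor \eqref{Pi}.

By \eqref{Pi} we have $\pi_\cP(x)=\li(x)+O(x^{3/4})$. Separating the squares of primes as in \cite[Section 2]{La}, we get
\begin{align*}
\log\prod_{p\leq x}\Big(1-\frac1p\Big)^{-1}&=\int_1^x\frac{d\Pi(u)}u+\frac{1+O(1/\log x)}{\sqrt x\log x},\\
\pi_\cP(x)&=\Pi(x)-\frac{\sqrt x}{\log x}\big(1+O(1/\log x)\big).
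\end{align*}
Moreover, with $f_\gamma(u)=\omega(u/\gamma^4)/\log u$,
\begin{align*}
\int_1^x\frac{d\Pi(u)}u&=\log\log x+\gamma_0+\sum_\rho\int_x^\infty f_\gamma(u)u^{\rho-2}du+O\Big(\frac{\log x}x\Big),\\
\Pi(x)&=\li(x)-\sum_\rho\int_2^xf_\gamma(u)u^{\rho-1}du+O(\log x).
\end{align*}
The constant is $\gamma_0$ because $(s-1)\zeta_\cP(s)\to1$, exactly as in the classical proof of Mertens' theorem \cite[Theorem 2.7]{MV}.

We integrate by parts twice. The functions $uf_\gamma'$ and $u(uf_\gamma')'$ are $O(1/\log u)$ on $[\gamma^4,2\gamma^4]$ and $O(1/\log^2u)$ elsewhere. Since $\sum_{\gamma>U}\gamma^{-2}\ll(\log U)/U$, we obtain
\begin{align*}
E_M(x)&=1+\sum_\rho\omega(x/\gamma^4)\frac{x^{\rho-1/2}}{1-\rho}+O\Big(\frac1{\log x}\Big),\\
E_L(x)&=1+\sum_\rho\omega(x/\gamma^4)\frac{x^{\rho-1/2}}{\rho}+O\Big(\frac1{\log x}\Big).
\end{align*}
Without the factor $\omega$, the main terms at $x=e^y$ are $G/2+G'$ and $G/2-G'$. For $y\in[n,n+1]$ write
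$$1-\omega(e^y/\gamma^4)=1-\omega(e^n/\gamma^4)-\int_n^y\omega'(e^t/\gamma^4)\frac{e^t}{\gamma^4}dt.$$
Only $\gamma\gg e^{n/4}$ contribute. By \eqref{Mean} and Minkowski's inequality, removing $\omega$ changes the sums by $O(ne^{-n/8})$ in $L^2[n,n+1]$. This proves \eqref{Approx}.
\end{proof}

\section{Proof of Theorem \ref{Barrier}}

Fix an even integer $q>e^{1300}$. At $y=\pi+\pi/q$ we have $1+e^{iqy}=0$ and $|1+e^{iy}|\leq\pi/q$. Hence there is a symmetric, $2\pi$-periodic union $J$ of closed intervals, two in each period, on which
\begin{equation}\label{Small}
|1+e^{iy}|\leq4/q\quad\text{and}\quad|1+e^{iqy}|\leq4/q.
\end{equation}
Shrink these intervals slightly to obtain a set $I$ of the same kind, with density $\alpha>0$, such that $J\setminus I$ has density at most $\alpha/20$. Fix a real, even, smooth, $2\pi$-periodic function $\phi$ which equals $1$ on $I$ and is supported in $J$. Note that $\phi(0)=0$. Put $B=16\sum_l|\widehat\phi(l)|$. All these choices are absolute.

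Let $\Gamma_0$ be the multiset of ordinates of zeros of $\zeta(s)$ in $(0,T_0]$, and let $G_0=G_{\Gamma_0}$. The main step is the following.

\begin{pro}\label{Zeros}
For every $\eta>0$ there is $\eta_0>0$ with the following property. Let
$$g(y)=\sum_{i\geq1}\sum_{l\in\Z}c_{i,l}\cos(l\epsilon_iy),$$
where $0<\epsilon_i\leq1$ and the $c_{i,l}$ are real with $|c_{i,l}|\leq\eta_0\exp(-i-|l|^{1/2})$. Then there are a multiset $\Gamma$ and a $2\pi$-periodic set $\cB$ of density at most $\eta$ such that $\Gamma\cap(0,T_0]=\Gamma_0$, the ordinates $\Gamma$ satisfy (iii) and (iv) of Theorem \ref{Barrier}, and
\begin{equation}\label{Exact}
G_\Gamma=g\quad\text{on }I\setminus\cB,
\end{equation}
\begin{equation}\label{Outside}
\int_{[u,u+1]\setminus(J\cup\cB)}\big(|G_\Gamma-G_0|^2+|G_\Gamma'-G_0'|^2\big)dy\leq\eta\quad\text{for all real }u.
\end{equation}
\end{pro}

We need two lemmas. Write $\|V\|$ for the sum of the absolute values of the coefficients of a polynomial $V$.

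\begin{lem}\label{Integer}
Let $\beta\in[-B,B]$ and let $r\geq1$ be an integer. There is a non-zero polynomial $V$ with non-negative integer coefficients, of degree at most $(q+1)r$, such that $\|V\|\ll r^34^r$, and such that $V(e^{iy})-\beta$ and its first four derivatives are $O((9/q)^r)$ on $J$.
\end{lem}

\begin{proof}
Put $u=1+z$, $v=1+z^q$ and $A=(z^q-1)/(z+1)$. Since $q$ is even, $A$ is a polynomial with $q$ coefficients $\pm1$, and $v-Au=2$. We construct identities
$$\beta=V_k+\sum_{i+j=k}C_{ij}u^iv^j,$$
where $V_k\in\Z[z]$ has degree at most $qk$, and $C_{ij}$ has degree at most $(q-1)i$ and coefficients in $[0,1)$. For $k=0$ take $V_0=\lfloor\beta\rfloor$.

Given the identity for $k$, multiply the sum by $(v-Au)/2=1$. The factor of $u^iv^j$, for $i+j=k+1$, becomes $(C_{i,j-1}-AC_{i-1,j})/2$, where a polynomial with a negative index is $0$. Its coefficients are at most $q$ in absolute value. Moving their integer parts into $V_{k+1}$ gives the identity for $k+1$. Since $\|u\|=\|v\|=2$, we have $\|V_{k+1}-V_k\|\ll(k+1)^22^k$. Thus $\|V_r\|\ll r^22^r$.

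Now let
$$V=V_r+(1+\|V_r\|)(1+z+\dots+z^{qr})u^r.$$
This polynomial is non-zero, its coefficients are non-negative integers, and it has the required degree and size. Moreover $V-\beta=\sum_{i+j=r}C_{ij}^*u^iv^j$, where the $C_{ij}^*$ have degree $O(r)$ and coefficients $O(r^22^r)$. By \eqref{Small}, this expression and its first four derivatives in $y$ are $\ll r^{O(1)}2^r(4/q)^r$ on $J$.
\end{proof}

\begin{lem}\label{Cluster}
Let $\lambda$ and $b$ be real, with $|\lambda|$ sufficiently large and $|b|\leq Bw(\lambda)$. There are non-negative integers $m_0,\dots,m_d$, not all zero, such that $d$ and $\sum m_k$ are at most $(\log|\lambda|)^{1/10}$, and
\begin{equation}\label{ClusterId}
\sum_{k=0}^dm_kw(\lambda+k)\cos(\lambda+k)y=b\cos\lambda y+\sum_{l\in\Z}e_l\cos(\lambda+l)y\qquad(y\in I),
\end{equation}
where the $e_l$ are real and $|e_l|\leq|\lambda|^{-2}(\log|\lambda|)^{-60}(1+|l|)^{-4}$.
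\end{lem}

\begin{proof}
Apply Lemma \ref{Integer} with $\beta=b/w(\lambda)$ and $r=\lfloor\frac1{20}\log\log|\lambda|\rfloor$, and write $V=\sum m_kz^k$. The bounds for $d$ and $\sum m_k$ hold since $\log4<2$. We have $(9/q)^r\ll(\log|\lambda|)^{-61}$ and $w(\lambda+k)=w(\lambda)+O(k|\lambda|^{-3})$. Therefore
$$\phi(y)\Big(\sum_km_kw(\lambda+k)e^{iky}-b\Big)$$
and its first four derivatives are $O(|\lambda|^{-2}(\log|\lambda|)^{-61})$. Let $e_l$ be its Fourier coefficients. They satisfy the stated bound, and they are real because $\phi$ is real and even. Multiplying by $e^{i\lambda y}$ and taking real parts gives \eqref{ClusterId}.
\end{proof}

By \emph{placing a cluster of value $b$ at $\lambda$} we mean adding the ordinates $|\lambda+k|$ to our multiset with multiplicities $m_k$. The last sum in \eqref{ClusterId} is the \emph{error} of the cluster.

\begin{proof}[Proof of Proposition \ref{Zeros}]
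We build $\Gamma$ in stages indexed by the integers $s\geq s_0$, where $s_0$ is large in terms of $T_0$ and $\eta$. We take $\eta_0=e^{-2s_0}$. During the construction, implied constants may depend on $T_0$ but not on $s_0$. Put
$$\Omega(x)=x^{-2}(\log x)^{-50},\qquad X_s=2^ss^{-14}.$$
A \emph{strand} is a series $\sum_{\lambda\in\theta+\Z}a(\lambda)\cos\lambda y$ with real coefficients. Different strands may have the same $\theta$. We call a strand \emph{$s$-negligible} if
$$a(\lambda)\ll s^{-3}\Omega\big(\max(|\lambda|,2^s)\big)\quad\text{for all }\lambda.$$

Suppose that we place clusters at distinct points $\lambda\in\theta+\Z$ with $|\lambda|\geq2^{s-1}$. We record two facts.
\begin{enumerate}[(C1)]
\item If at most $s$ clusters are placed at each point, the sum of their errors is $s$-negligible. Indeed, let $M=\max(|\mu|,2^s)$. The points with $|\lambda|\geq M/4$ contribute $O(sM^{-2}(\log M)^{-60})$ to the coefficient at $\mu$, and the others contribute $O(sM^{-4})$.
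\item If one cluster is placed at each point, an interval $[t,t+1]$ receives $O((\log t)^{1/5})$ ordinates.
\end{enumerate}

Let $\kappa$ be the Fourier transform of an even, smooth, non-negative function of integral $1$ supported in $[-1,1]$, chosen so that $\kappa\geq0$. Then $\kappa(0)=1$, $\kappa\leq1$, and $\kappa$ decays faster than any power. For a positive integer $P$, let $\cB(P,s)$ be the set of $y$ for which $Py$ is within $s^{-6}$ of $2\pi\Z$. It is $2\pi$-periodic and has density less than $s^{-6}$. By Poisson summation, for real $\lambda$ and $y\notin\cB(P,s)$,
\begin{equation}\label{Bump}
\sum_{j\in\Z}\kappa(j/s^6)\cos(\lambda+jP)y=\sum_{j\in\Z}j^2\kappa(j/s^6)\cos(\lambda+jP)y=0.
\end{equation}
The set $\cB$ will be the union of all the sets $\cB(P,s)$ that we use.

Finally, fix a sequence $0<\xi_1<\xi_2<\cdots$ with $\xi_n=n+O(n^{1/3})$ whose $k$-tuples of consecutive gaps have the limiting distribution of the sine process, for every $k$. The positive points of almost every realization of that process will do. Indeed, the process is ergodic, and the number of its points in $[0,n]$ is a sum of independent Bernoulli variables, with mean $n$ and variance $O(\log n)$; see \cite{So,HKPV}. The fourth central moment is therefore $O(\log^2n)$, and the Borel--Cantelli lemma applies.

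\medskip
\emph{The inductive statement.} At the start of stage $s$ we shall have a finite multiset $\Gamma^{(s)}$. On $I$, outside the sets $\cB(P,s')$ used so far, the function $G_{\Gamma^{(s)}}-g$ will be the sum of at most $s^4$ \emph{active} strands, each satisfying
\begin{equation}\label{Induct}
|a(\lambda)|\leq(1-1/s)\,\Omega\big(\max(|\lambda|,X_s)\big),
\end{equation}
and of those terms $-c_{i,l}\cos(l\epsilon_iy)$ that are not yet active.

Such a term becomes an active strand at the start of the first stage $s$ for which $|c_{i,l}|>\Omega(X_{s+1})/2$. Since $\Omega(X_{s+1})/2\geq e^{-2s}$, this forces $i+|l|^{1/2}\leq2s$. Hence $O(s^3)$ of these terms are active by stage $s$, and their frequencies are at most $X_s$ in absolute value. Each satisfies \eqref{Induct} when it is activated, by the minimality of $s$ or, if $s=s_0$, by the choice of $\eta_0$. We shall create only $O(s^2)$ other strands before stage $s$, so the bound $s^4$ holds.

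\medskip
\emph{The initial step.} Here $s=s_0$ and $P=2^{s_0}$. Each term of $G_0$, multiplied by $\phi$, is a strand. Thus $\phi G_0$ is a sum of $O(1)$ strands with $a(\lambda)\ll(1+|\lambda|)^{-100}$. For each of these strands, each $|\lambda|\leq X_s$ and each $j\neq0$, put
$$b=\kappa(j/s^6)\big(a(\lambda)+j^2|a(\lambda)|\big)\geq0.$$
Write $b=mw(\lambda+jP)+b'$, with $m$ a non-negative integer and $0\leq b'<w(\lambda+jP)$. Add $|\lambda+jP|$ to $\Gamma_0$ with multiplicity $m$. Only finitely many of the $m$ are non-zero, and we call these ordinates the \emph{initial block}. By \eqref{Bump}, outside $\cB(P,s)$ the resulting function $G$ equals
\begin{equation}\label{Initial}
(1-\phi)G_0+R_0,\qquad R_0=\sum_{|\lambda|>X_s}a(\lambda)\cos\lambda y-\sum_{|\lambda|\leq X_s}\sum_{j\neq0}b'\cos(\lambda+jP)y,
\end{equation}
where the sums run over all these strands.

In each strand, the first sum in $R_0$ is $s$-negligible. So is the part of the second with $|j|>P$, since there $b'\leq b\ll|j|^{-100}$. For $0<|j|\leq P$ we place a cluster of value $b'$ at $\lambda+jP$. These points are distinct within a strand. By (C1), what remains on $I$ is a sum of $O(1)$ negligible strands. We declare them active, and the inductive statement holds for $s_0$. One of them comes from the constant term of $G_0$ and has $\theta=0$; call it the \emph{integer strand}.

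\medskip
Stage $s$ consists of three steps.

\emph{Step 1: removing the low frequencies.} Treat the active strands one at a time. For each we choose an integer $P\in[2^s,2^{s+1})$, and call the intervals
$$[jP-2X_{s+1},jP+2X_{s+1}],\qquad1\leq j\leq s^7,$$
its \emph{zones}. We require them to be disjoint from all zones chosen earlier, at this or any previous stage. There are at most $s^{12}$ earlier zones, and each excludes at most $8X_{s+1}/j+1$ values of $P$ for a given $j$. In all, $O(s^{12}X_{s+1}\log s)=o(2^s)$ values are excluded, so the choice is possible.

For $|\lambda|\leq X_{s+1}$ and $y\notin\cB(P,s)$, equation \eqref{Bump} gives
$$a(\lambda)\cos\lambda y=-\sum_{j\neq0}a(\lambda)\kappa(j/s^6)\cos(\lambda+jP)y.$$
The frequencies $\lambda+jP$ are distinct, and $a(\lambda)\ll4^{-s}s^{-22}$ by \eqref{Induct}. If $|j|>s^7$ then $\kappa(j/s^6)\ll|j|^{-100}$, so these terms are $s$-negligible. If $0<|j|\leq s^7$ then $w(\lambda+jP)\gg4^{-s}s^{-14}$. We may therefore cancel the term by placing a cluster of value $a(\lambda)\kappa(j/s^6)$ at $\lambda+jP$. Its ordinates lie in a zone. By (C1), this step deletes the frequencies $|\lambda|\leq X_{s+1}$ from the strand and adds an $s$-negligible strand to it.

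\emph{Step 2: adding the bulk of the zeros.} Let
$$M_s=\Big\lfloor\frac{s\log2}{2\pi}-s^{1/3}\Big\rfloor,\qquad\theta_{s,\nu}=\frac{\xi_\nu}{\xi_{M_s+1}}\quad(1\leq\nu\leq M_s).$$
For each $\nu$ we add, with multiplicity one, the \emph{run}
$$\mathcal R=(\theta_{s,\nu}+\Z)\cap\big[2^s+\nu s^2,\ 2^{s+1}+\nu(s+1)^2\big).$$
On $I$ its contribution to $G$ equals the strand
$$\phi(y)\sum_{\lambda\in\mathcal R}w(\lambda)\cos\lambda y=\sum_\mu c(\mu)\cos\mu y,\qquad c(\mu)=\sum_{\lambda\in\mathcal R}w(\lambda)\widehat\phi(\mu-\lambda).$$
Let $h$ be the distance from $\mu$ to the nearer end of the run. If $h>s$ and $\mu$ is outside the run, then $c(\mu)\ll4^{-s}h^{-100}$. If $h>s$ and $\mu$ is in the run, we use $\sum_l\widehat\phi(l)=\phi(0)=0$ to get
$$c(\mu)=\sum_l\widehat\phi(l)\big(w(\mu-l)1_{\mathcal R}(\mu-l)-w(\mu)\big)\ll8^{-s}+4^{-s}s^{-100}.$$
Thus the terms with $h>s$ are $s$-negligible. If $h\leq s$ then $|c(\mu)|\leq Bw(\mu)$, and we place a cluster of value $-c(\mu)$ at $\mu$. By (C1), each run leaves an $s$-negligible strand, which is active from stage $s+1$ on.

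\emph{Step 3: adjusting the count.} Let $N_0(t)=\frac t{2\pi}\log\frac t{2\pi e}$. For the integers $n\in[2^{s-1},2^s)$, in increasing order, we place clusters of value $0$ at $n$, which we call \emph{fillers}. Let $N^*(t)$ count the ordinates less than $t$, except that all the ordinates of a filler are counted at the point where it is placed. We place fillers at $n$ one at a time until either $N^*(n+1)\geq N_0(n+1)$ or $s$ of them have been used. Later stages do not change $N^*(t)$ for $t\leq2^s$. By (C1) the errors of the fillers are $s$-negligible, and we add them to the integer strand.

\medskip
Every active strand has now lost its frequencies $|\lambda|\leq X_{s+1}$ and gained $O(1)$ strands that are $s$-negligible. Since $X_{s+1}\leq2^s$ and $s^{-3}=o(1/s-1/(s+1))$, the bound \eqref{Induct} holds with $s+1$ in place of $s$. This completes the induction. Let $\Gamma$ be the union of the increasing multisets $\Gamma^{(s)}$. All added ordinates are at least $2^{s_0-1}>T_0$. The density of $\cB$ is at most $\sum_{s\geq s_0}(s^4+1)s^{-6}\leq\eta$.

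\medskip
\emph{Proof of \eqref{Exact} and \eqref{Outside}.} The zones are disjoint. The ends of the runs lie at points $2^s+\nu s^2$, with at most two ends at each point. Hence, by (C2), the clusters other than fillers contribute
\begin{equation}\label{Sparse}
O\big((\log t)^{1/5}\big)
\end{equation}
ordinates to $[t,t+1]$. Including runs and fillers, this interval contains $O(\log^2t)$ added ordinates outside the initial block. In particular $G_{\Gamma^{(s)}}\to G_\Gamma$ uniformly. By \eqref{Induct}, the sum of the active strands is $O(s^4/X_s)$. The inactive terms form the tail of an absolutely convergent series. Letting $s\to\infty$ gives \eqref{Exact}.

Outside $J\cup\cB$ we have $G_\Gamma-G_0=R_0+R_1$ by \eqref{Initial}, where $R_1$ is the contribution of the added ordinates outside the initial block. The frequencies of $R_0+R_1$ exceed $X_{s_0}$ in absolute value. Those with absolute value in $[t,t+1]$ have coefficients of total size $O(t^{-2}\log^2t)$. By \eqref{Mean}, the integral in \eqref{Outside} is $O(X_{s_0}^{-1}\log^4X_{s_0})$, which is at most $\eta$ for large $s_0$.

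\medskip
\emph{Proof of (iii) and (iv).} Implied constants may now depend on $s_0$. Let $n\in[2^s,2^{s+1})$ be a large integer, beyond the initial block. For each $\nu\leq M_{s-1}$, the runs put exactly one of $n+\theta_{s-1,\nu}$ and $n+\theta_{s,\nu}$ in $\Gamma$. Both offsets equal $\nu/M_s+O(s^{-2/3})$, and $M_s-M_{s-1}\in\{0,1\}$. So the runs contribute $M_s+O(1)$ ordinates to $[n,n+1)$, and $M_st+O(s^{1/3})$ ordinates to $[n,n+t]$ for $0\leq t<1$.

Put $\Delta(n)=N_0(n)-N^*(n)$, and let $F_n$ be the number of ordinates in the fillers placed at $n$. Since $N_0(n+1)-N_0(n)=\frac{s\log2}{2\pi}+O(1)$, the bound \eqref{Sparse} gives
$$\Delta(n+1)=\Delta(n)+(1+o(1))s^{1/3}-F_n.$$
If $\Delta(n+1)>0$, all the permitted fillers were used, so $\Delta(n+1)\leq\Delta(n)-s/2$. If $\Delta(n+1)<-s^{1/10}$, none was used, so $\Delta(n+1)\geq\Delta(n)+1$. It follows that $-s^{1/10}\leq\Delta(n)\leq0$ for all large $n$, and hence $F_n\ll s^{1/3}$.

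A filler has length at most $s^{1/10}$. So $N^*$ differs from the true counting function by $O(s^{1/3+1/10})$, and $[n,n+1)$ contains $O(\sqrt s)$ ordinates that do not belong to runs. This proves (iii).

For all but $O(s^3)$ integers $n\in[2^s,2^{s+1})$, the runs meet $[n,n+1)$ exactly in the distinct points $n+\xi_\nu/\xi_{M_s+1}$, $\nu\leq M_s$. Here $\xi_{M_s+1}\sim M_s\sim(\log n)/2\pi$. The other $O(\sqrt s)$ ordinates affect only $O_k(\sqrt s)$ of the $k$-tuples of consecutive gaps in this interval. Hence (iv) follows from the choice of $(\xi_n)$.
\end{proof}

It remains to choose $g$ so that the tie on $I$ is broken in favour of each side in turn, for longer and longer periods.

\begin{proof}[Proof of Theorem \ref{Barrier}]
Let $f_\pm=G_0/2\pm G_0'$. By the Kronecker--Weyl theorem, the point $(y,(\gamma y)_{\gamma\in\Gamma_0})$ modulo $2\pi$ is equidistributed in a torus. On this torus $f_\pm$ is a trigonometric polynomial of mean $1$, so its zero set has measure $0$. Therefore the set $\{y\geq0: y\notin J,\ f_\pm(y)>0\}$ has a density $d_\pm$. Moreover, there is $\sigma\in(0,1)$ such that each of the sets $\{|f_\pm|\leq\sigma\}$ has upper density at most $\alpha/40$. Take $\eta=\alpha\sigma^2/400$, and let $\eta_0$ be given by Proposition \ref{Zeros}.

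Let $\beta_i=2^{-i}\alpha/100$. Choose real, even, smooth, $2\pi$-periodic functions $b_i$ such that $b_i(u)=1$ for $|u|\leq\beta_i$, $b_i(u)=0$ for $2\beta_i\leq|u|\leq\pi$, and $\widehat b_i(l)\ll_i\exp(-|l|^{1/2})$. Cut-off functions of Gevrey order $3/2$ have these properties. Choose $\eta_i>0$, for $i\geq1$, such that
$$\eta_{i+1}\leq\eta_i/2,\qquad\eta_i|\widehat b_i(l)|\leq\eta_0\exp(-i-|l|^{1/2}).$$
Finally, choose $\epsilon_i\in(0,1]$ decreasing so rapidly that $Y_i:=\beta_i/\epsilon_i$ satisfies $Y_i\geq i/\eta_i$ and $Y_{i+1}\geq2\pi/\epsilon_i$. Apply Proposition \ref{Zeros} to
$$g(y)=\sum_{i\geq1}(-1)^i\eta_ib_i(\epsilon_iy),$$
and then Proposition \ref{Explicit} to the resulting $\Gamma$. The system $\cP$ so obtained satisfies (i)--(iv).

To prove (v), let $G=G_\Gamma$ and let $j$ be large. We discard from $[\log2,Y_j]$ the following sets:
\begin{enumerate}[(1)]
\item the set $J\setminus I$;
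\item the set $\cB$;
\item the $y$ for which $\epsilon_iy$ is within $2\beta_i$ of $2\pi\Z$ for some $i<j$;
\item the $y\notin J\cup\cB$ with $|f_+|\leq\sigma$ or $|G/2+G'-f_+|\geq\sigma/2$;
\item the $y$ with $|E_M(e^y)-G/2-G'|\geq\min(\eta_j/4,\sigma/2)$.
\end{enumerate}
Each of the first four has measure at most $(\alpha/20+o(1))Y_j$. For (3) this holds because $Y_j\geq2\pi/\epsilon_i$, so that the index $i$ accounts for at most $4\beta_iY_j/\pi$. For (4) it follows from \eqref{Outside} and Chebyshev's inequality. By \eqref{Approx}, the set (5) has measure
$$\ll\sum_{n\geq1}\min\big(1,(n\eta_j)^{-2}\big)\ll1/\eta_j=o(Y_j).$$

Let $y$ be a remaining point. If $y\notin J$, then $E_M(e^y)$ has the sign of $f_+(y)$. Otherwise $y\in I\setminus\cB$. The locally absolutely continuous function $G-g$ vanishes on this set, so its derivative vanishes almost everywhere on it. At $y$ we have $b_i(\epsilon_iy)=0$ for $i<j$ and $b_i(\epsilon_iy)=1$ for $i\geq j$, while $g'(y)=0$. Thus for almost all such $y$,
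$$\frac{G(y)}2+G'(y)=\frac12\sum_{i\geq j}(-1)^i\eta_i.$$
This number has sign $(-1)^j$ and absolute value at least $\eta_j/4$. Hence $E_M(e^y)$ has sign $(-1)^j$.

We conclude that
$$\frac1{Y_j}\text{meas}\{\log2\leq y\leq Y_j:E_M(e^y)>0\}$$
is within $\alpha/5+o(1)$ of $d_++\alpha$ for even $j$, and within $\alpha/5+o(1)$ of $d_+$ for odd $j$. Therefore $\overline\delta(\cM_\cP)-\underline\delta(\cM_\cP)\geq3\alpha/5$. The same argument, with $E_L$, $f_-$ and $G/2-G'$, applies to $\cL_\cP$.
\end{proof}

\section{The limiting distribution of $E_M(x)$ and proof of Theorem \ref{Four}}

We return to the ordinary primes and assume RH. In this section $\gamma$ runs over the distinct ordinates, of both signs, of the non-trivial zeros of $\zeta(s)$. We write $m(t)$ for the order of vanishing of $\zeta(s)$ at $1/2+it$. Montgomery \cite{Mo} proved under RH that
\begin{equation}\label{Mult}
\sum_{0<\gamma\leq T}m(\gamma)^2\ll T\log T.
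\end{equation}
Let $\mathbb K$ be the compact dual of the discrete group generated by the ordinates, with its Haar probability measure. Write $\chi_\tau$ for the character of $\mathbb K$ attached to an element $\tau$ of that group. There is a continuous homomorphism $\iota:\mathbb R\to\mathbb K$ with $\chi_\tau(\iota(y))=e^{i\tau y}$. Put
$$F=1+\sum_\gamma\frac{m(\gamma)\chi_\gamma}{\frac12-i\gamma}\in L^2(\mathbb K).$$

By \cite{La,RuSa,ANS}, the functions $E_M(e^y)$ and $E_L(e^y)$ are $B^2$-almost periodic, with Fourier series
$$1+\sum_\gamma\frac{m(\gamma)e^{i\gamma y}}{\frac12-i\gamma}\quad\text{and}\quad1+\sum_\gamma\frac{m(\gamma)e^{i\gamma y}}{\frac12+i\gamma}.$$
(The first sum is printed with the opposite sign in \cite[Proposition 2.1]{La}. The proof there gives the sign above, and the difference is immaterial under LI.) By the Kronecker--Weyl theorem, their limiting distributions are the laws of $F(k)$ and $F(-k)$ for $k\in\mathbb K$. These laws coincide, since Haar measure is invariant under $k\mapsto-k$.

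\begin{pro}\label{NoAtom}
Under the hypotheses of Theorem \ref{Four}, the law of $F$ has no atoms.
\end{pro}

\begin{proof}
Let $T\to\infty$ along the given sequence, and put
$$c_\gamma=\frac{e^{i\gamma/T}-1}{\frac12-i\gamma},\qquad X=F(\cdot+\iota(1/T))-F=\sum_\gamma m(\gamma)c_\gamma\chi_\gamma,\qquad U=\sum_{\gamma\in Z_T}c_\gamma\chi_\gamma.$$
We have $|c_\gamma|\leq\min(1/T,2/|\gamma|)$, and $|c_\gamma|\gg1/T$ for $0<\gamma\leq T$. Hence
$$V:=\int_{\mathbb K}X\overline U=\sum_{\gamma\in Z_T}m(\gamma)|c_\gamma|^2\gg\frac{\log T}T.$$
By \eqref{Mult} we have $\|X\|_2^2\ll(\log T)/T$, and hypothesis (a) gives $\|U\|_4^4\ll(\log T)^2/T^2$. By H\"older's inequality, the functions $X\overline U/V$ are bounded in $L^{4/3}(\mathbb K)$. For fixed $\tau\neq0$, hypothesis (b), the Cauchy--Schwarz inequality and \eqref{Mult} give
$$\Big|\int_{\mathbb K}X\overline U\,\overline{\chi_\tau}\Big|\leq\frac1{T^2}\sum_{\gamma\in Z_T}m(\gamma+\tau)=o(V).$$
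Since trigonometric polynomials are dense in $L^4(\mathbb K)$, it follows that $X\overline U/V\to1$ weakly in $L^{4/3}(\mathbb K)$.

Suppose that $F$ is constant on a measurable set $A$. Then $X$ vanishes on $A_T=A\cap(A-\iota(1/T))$. Translation is continuous in $L^4(\mathbb K)$, so $1_{A_T}\to1_A$ in that space. Therefore
$$0=\frac1V\int_{A_T}X\overline U\longrightarrow\text{meas}(A),$$
and $A$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Four}]
By Proposition \ref{NoAtom}, the common limiting distribution of $E_M$ and $E_L$ gives no mass to the boundary of $(0,\infty)$. Hence $\delta(\cM)$ and $\delta(\cL)$ exist, and both equal the measure of $\{F>0\}$.
\end{proof}

Our construction uses multiple zeros, although very few of them, and it does not respect the functional equation. We do not know whether Theorem \ref{Barrier} remains true if all the zeros are required to be simple.

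\end{document}
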